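\documentclass[10pt,prl,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Phase diffusion in an interacting Bose-Einstein condensate of light with a thermal cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat thermal phase diffusion in the full Langevin field equation for photons in a dye-filled microcavity, without freezing the photon number, discarding the non-condensed photons or linearizing. For any trap, interaction strength and number of modes, we bound the coherence time from both sides by equal-time averages. For the harmonically trapped gas in the weak-coupling limit, at any condensate fraction, we prove that the phase in an individual measurement follows a Brownian rotor, with an error that is uniform in the damping $\alpha$. With a large dye reservoir the phase-diffusion time is $2\alpha\hbar\beta N_0$. It involves only the $N_0$ condensed photons, and it is $\alpha^2$ times the value obtained with a frozen photon number.
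\end{abstract}
\maketitle

\textit{Introduction.---} Clocks, lasers and interferometers are useful for as long as they remember their phase. A continuous symmetry leaves this phase without a restoring force, so that even weak noise eventually randomizes it. For the laser the resulting linewidth was found by Schawlow and Townes \cite{ST}, and Henry showed that it is enhanced when the frequency depends on the intensity \cite{Henry}.

Bose-Einstein condensates raise the same question in thermal equilibrium. For a condensate of photons \cite{Klaers} it can be studied by beating the emitted light against a laser, as proposed by de Leeuw, van der Wurff, Duine and Stoof \cite{source} and realized by Schmitt \textit{et al.} \cite{Schmitt}. Reference \cite{source} predicts that the average interference pattern decays in a time $2\hbar\beta N_0/\alpha$, where $\beta=1/k_{\rm B}T$, $N_0$ is the number of condensed photons and $\alpha$ is the dimensionless damping due to the dye. This prediction rests on two approximations: the condensate number is frozen, and the non-condensed photons are ignored.

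Linearized number fluctuations of a single mode are known to give a Kubo line shape \cite{Kubo}, which interpolates between Gaussian and exponential decay \cite{Graham,Jaksch,Thomsen,Whittaker}. Verstraelen and Wouters studied both regimes for a single photon mode with a finite dye reservoir \cite{VW}, and a recent free-energy model treats the non-interacting case \cite{Weitz}. Amelio and Carusotto included all modes within the Bogoliubov approximation \cite{AC}. However, nonlinear coupling between modes can be decisive, both in isolated gases \cite{Sinatra} and in driven condensates \cite{KPZ,Tang}. Linearization does not control this coupling, because the small terms that it drops act for a time proportional to $N_0$. To our knowledge, neither an error estimate nor a non-perturbative bound is available for the interacting multimode problem.

In this Letter we provide both. We first derive the bounds \eqref{eq:lower} and \eqref{eq:upper} on the coherence time, which need no small parameter. We then turn to the weakly interacting trapped gas with a macroscopic thermal cloud. There we obtain the outcome of an individual measurement, Eq.~\eqref{eq:path}, and the average pattern, Eq.~\eqref{eq:pattern}, with power-law error bounds. The average pattern has the Kubo form. What is new is that it holds for the nonlinear field, and that the thermal cloud drops out of its parameters.

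\textit{Langevin dynamics.---} We set $\hbar=k_{\rm B}=1$ and describe the photons by finitely many mode amplitudes $\psi_j$, with total number $N=\sum_j|\psi_j|^2$. The grand-canonical energy $K$ may be any real polynomial that is invariant under a global phase rotation and grows at least linearly with $N$. In the frame rotating at the chemical potential of the dye, the Langevin field equation \cite{Keldysh,Duine} is
\begin{equation}\label{eq:L}
(\alpha-i)\,d\psi_j=-F_j\,dt+\sqrt{2\alpha T}\,dW_j,\qquad F_j=\bar\partial_jK .
\end{equation}
Here $\partial_j=\partial/\partial\psi_j$, $\bar\partial_j=\partial/\partial\psi_j^*$, and the $W_j$ are independent complex Wiener processes with $|dW_j|^2=dt$ and $(dW_j)^2=0$. For one mode with constant $F/\psi$ this gives the number and phase equations of Ref.~\cite{source}.

With $c=1/(\alpha-i)$, and a dot denoting a sum over modes without conjugation, the generator is
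\begin{equation}\label{eq:gen}
L=c\,(T\bar\partial-F)\cdot\partial+c^*(T\partial-F^*)\cdot\bar\partial .
\end{equation}
Let $\av{\dots}$ be the average with weight $e^{-K/T}$. Integration by parts gives
\begin{equation}\label{eq:form}
-\av{f^*Lu}=T\av{c\,(\partial f)^*\cdot\partial u+c^*(\bar\partial f)^*\cdot\bar\partial u}.
\end{equation}
Since the drift is integrable, solutions do not explode and this Gibbs state is stationary \cite{BKRS}. We always start from it. The time-reversed process has the adjoint generator $L^\dagger$, in which $c$ and $c^*$ are interchanged.

A filter selects the mode $a=\psi_0=\rho e^{i\theta}$. We write $n=|a|^2$, $N_0=\av n$ and $g_2=\av{n^2}/N_0^2$. If each run is referred to the field measured at $t=0$, the average interference pattern is determined by $g^{(1)}(t)=\av{a^*(0)a(t)}/N_0$. We define the coherence time as
\begin{equation}
\tau=\lim_{s\downarrow0}\tau_s,\qquad \tau_s=\re\int_0^\infty dt\,e^{-st}g^{(1)}(t).
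\end{equation}
This is the area under the normalized pattern for a laser tuned to the chemical potential. For an exponential decay at that frequency it equals the decay time. Our bounds hold for every limit point of $\tau_s$.

\textit{Number fluctuations.---} We now bound $\tau$ for $\alpha>0$, in the spirit of the variational estimates for non-reversible Markov processes \cite{KLO}. The function $u=(s-L)^{-1}a$ is smooth and square integrable, and $N_0\tau_s=\re\av{a^*u}$. In terms of the currents $p=Tc\,\partial u$ and $q=Tc^*\bar\partial u$, Eq.~\eqref{eq:form} becomes
\begin{equation}\label{eq:weak}
\av{f^*a}=s\av{f^*u}+\av{(\partial f)^*\cdot p+(\bar\partial f)^*\cdot q}.
\end{equation}
Taking for $f$ the product of $u$ and a squared cutoff function, and removing the cutoff, shows that $p$ and $q$ are square integrable. Equation \eqref{eq:weak} therefore holds for all polynomials $f$, and also for $f=u$, which yields
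\begin{equation}\label{eq:energy}
N_0\tau_s=s\av{|u|^2}+\frac{\alpha}{T}\av{|p|^2+|q|^2}.
\end{equation}

By Eqs.~\eqref{eq:weak} and \eqref{eq:energy} and the Cauchy-Schwarz inequality,
\[
|\av{f^*a}|^2\le N_0\tau_s\Big[s\av{|f|^2}+\frac T\alpha\av{|\partial f|^2+|\bar\partial f|^2}\Big].
\]
For $f=a[3g_2-(2-g_2)n/N_0]$ we have $\av{f^*a}=N_0g_2(1+g_2)$ and $\av{|\partial f|^2+|\bar\partial f|^2}=g_2(1+g_2)(5g_2-4)$. Letting $s\to0$ and restoring $\hbar$, we find
\begin{equation}\label{eq:lower}
\tau\ \ge\ \alpha\hbar\beta N_0\,\frac{g_2(1+g_2)}{5g_2-4}.
\end{equation}

The upper bound comes from the symmetry. Under a global phase rotation $u$ transforms like $a$, so $u=\psi\cdot\partial u-\psi^*\cdot\bar\partial u$. This gives the Ward identity
\begin{equation}\label{eq:ward}
T\av{a^*u}=\sum_j\av{a^*[(\alpha-i)\psi_jp_j-(\alpha+i)\psi_j^*q_j]}.
\end{equation}
Choose any set $S$ of modes that contains $j=0$, and let $N_S=\sum_{j\in S}|\psi_j|^2$ and $\tilde N=N_S-\av{N_S}$. Equation \eqref{eq:weak} with $f=a\tilde N$ reads
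\[
\sum_{j\in S}\av{a^*(\psi_jp_j+\psi_j^*q_j)}=\av{n\tilde N}-s\av{a^*\tilde Nu}-\av{\tilde Np_0}.
\]
For $j\notin S$, integration by parts gives $\av{a^*(F_j\partial_ju-F_j^*\bar\partial_ju)}=0$. In those terms of Eq.~\eqref{eq:ward} we may thus replace $\psi_j$ by $r_j=\psi_j-b_jF_j$, with arbitrary real constants $b_j$. We insert both relations and take the real part, in which $-i\av{n\tilde N}$ drops out:
\begin{align*}
TN_0\tau_s=\re\Big\langle&\,is\,a^*\tilde Nu+i\tilde Np_0+\alpha\sum_{j\in S}a^*(\psi_jp_j-\psi_j^*q_j)\\
&+\sum_{j\notin S}a^*[(\alpha-i)r_jp_j-(\alpha+i)r_j^*q_j]\Big\rangle .
\end{align*}
The coefficient of $p_0$ is $\alpha n+i\tilde N$. With $|r|^2=\sum_{j\notin S}|r_j|^2$, the squared moduli of the coefficients of all $p_j$ and $q_j$ therefore add up to $A=2\alpha^2nN_S+\tilde N^2+2(1+\alpha^2)n|r|^2$. The Cauchy-Schwarz inequality and Eq.~\eqref{eq:energy} now give $T^2N_0\tau_s\le s\av{n\tilde N^2}+T\av A/\alpha$. Hence
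\begin{equation}\label{eq:upper}
\tau\ \le\ \frac{\hbar\beta}{N_0}\left[2\alpha\av{nN_S}+\frac{\mathrm{Var}\,N_S+2(1+\alpha^2)\av{n|r|^2}}{\alpha}\right].
\end{equation}

If $S$ contains all modes, $r$ is absent and both bounds involve only counting statistics. When the relative fluctuations are small and $\mathrm{Var}\,N\ll\alpha^2N_0\av N$, they confine $\tau$ between $2\alpha\hbar\beta N_0$ and $2\alpha\hbar\beta\av N$, whatever the trap and the interactions. The lower bound is an equality for the ideal gas, where $g_2=2$ and $g^{(1)}(t)=e^{-cTt/N_0}$. In that case the line is displaced from the chemical potential, so $\tau$ is not its inverse width.

\textit{Non-condensed photons.---} To decide between $N_0$ and $\av N$, we specialize to the two-dimensional harmonic trap. We use units in which the photon mass and the trap frequency $\Omega$ equal one, and take
\begin{equation}\label{eq:K}
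K=\int d{\bf x}\,\Big[\psi^*(h-\mu)\psi+\frac{\tilde g}{2}|\psi|^4\Big]+\frac{T}{2M_{\rm eff}}(N-\bar N)^2,\qquad h=\frac{-\nabla^2+|{\bf x}|^2}{2}.
\end{equation}
The last term models a uniform dye reservoir of effective size $M_{\rm eff}$ \cite{Stat}, with chemical potential $\mu-T(N-\bar N)/M_{\rm eff}$. The model of Ref.~\cite{source} has $M_{\rm eff}=\infty$.

Rescaling $\psi\to\psi/\sqrt{\tilde g}$ multiplies photon numbers by $\tilde g$ and sets the coupling to one. It replaces $T$ in Eq.~\eqref{eq:L} by $\eps$, and $T/M_{\rm eff}$ in Eq.~\eqref{eq:K} by $\lambda$, where
\[
\eps=\tilde gT,\qquad \lambda=T/(\tilde gM_{\rm eff}).
\]
We consider $\eps\to0$ at fixed $\mu>1$ and $\lambda\ge0$.

Let $\Phi>0$ be the Gross-Pitaevskii ground state, which is bounded and rapidly decaying. It obeys $H\Phi=0$ with $H=h-\mu+\Phi^2$. The operator $H$ has real orthonormal eigenfunctions $\phi_j$ and eigenvalues $0=e_0<e_1\le\dots$, with $\Phi=\rho_0\phi_0$ and $n_0=\rho_0^2$. We retain the modes with $e_j\le\Lambda$, for any cutoff $\Lambda\le C_0/\eps$ with fixed $C_0$. The rescaled thermal population is of order $\eps\Lambda$, so any nonzero condensate fraction is allowed. For the physical cutoff $\Lambda\simeq T$, the condition says that $\tilde g$ times the critical photon number stays bounded.

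We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the spatial inner product and norm, and $\ell=\ln(1/\eps)$. The notation $Y\prec y$, or $Y=O_\prec(y)$, means that
\[
\av{|Y|^k}^{1/k}\le C_{k,\eta}\,\eps^{-\eta}y\quad\text{for all $k\ge1$, $\eta>0$ and small $\eps$}.
\]
Constants may depend on $\mu$, $\lambda$ and $C_0$, but never on $\eps$, $\Lambda$, $\alpha$, $t$ or ${\bf x}$. By the H\"older and Minkowski inequalities, such estimates can be multiplied and integrated.

We decompose $\psi=e^{i\theta}(\rho\phi_0+\chi)$ with $\chi\perp\phi_0$, and set $X=n-n_0$. Up to a constant we then have exactly $K=(\chi,H\chi)+V$, where
\begin{equation}\label{eq:V}
V=\tfrac12\|w\|^2+\tfrac\lambda2(N-\bar N)^2,\qquad w=|\psi|^2-\Phi^2=X\phi_0^2+2\rho\phi_0\re\chi+|\chi|^2 .
\end{equation}
Let $\av{\dots}_{\rm G}$ be the Gaussian average with weight $e^{-(\chi,H\chi)/\eps}$, and $\sigma({\bf x})=\av{|\chi({\bf x})|^2}_{\rm G}=\eps\sum_{j\ne0}\phi_j^2/e_j$. We choose the reference number $\bar N=n_0+\int\sigma$, at which the chemical potential of the dye equals $\mu$.

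The Feynman-Kac formula gives $e^{-H/E}({\bf x},{\bf x})\le Ee^{\mu/E}/2\pi$, so $\sum_{e_j\le E}\phi_j^2({\bf x})\le CE$ for $E\ge e_1$. Comparison with the oscillator shows that at most $CE^2$ eigenvalues lie below $E$. Summing over dyadic energy shells, we obtain
\begin{equation}\label{eq:sums}
\sigma({\bf x})\le C\eps\ell,\qquad \sum_{0<e_j\le E}e_j^{-1}\le CE,\qquad \int\sigma\le C,\qquad \sum_{0<e_j\le\Lambda}e_j^{-2}\le C\ell .
\end{equation}

Next we transfer Gaussian estimates to the interacting state. For $|\rho-\rho_0|\le\sqrt\eps$, Eqs.~\eqref{eq:V} and \eqref{eq:sums} give $\av V_{\rm G}\le C\eps\ell$. By Jensen's inequality the normalization $\int d\rho\,\rho\av{e^{-V/\eps}}_{\rm G}$ is therefore at least $\eps^{C}$. Projecting $w$ on $\phi_0^2$ shows that
\begin{equation}\label{eq:Vlow}
V\ge C^{-1}(\rho^2-n_0+y_1\rho+y_2)^2,
\end{equation}
where $y_1$ and $y_2$ are fixed multiples of $(\phi_0^3,\re\chi)$ and $(\phi_0^2,|\chi|^2)$. Completing the square in $\rho$ gives $\int d\rho\,\rho\,e^{-V/2\eps}\le C(1+|y_1|)$.

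This has two consequences. First, $\av{e^{V/2\eps}}\le\eps^{-C}$, so $V\prec\eps$. Second, the density $D(\chi)$ of the true distribution of $\chi$ relative to the Gaussian one obeys $\av{D^2}_{\rm G}\le\eps^{-C}$. For any $Y(\chi)\ge0$, H\"older's inequality then gives
\[
\av Y=\av{D^{1-2/\ell}D^{2/\ell}Y}_{\rm G}\le\av{D^2}_{\rm G}^{1/\ell}\av{Y^\ell}_{\rm G}^{1/\ell}\le C\av{Y^\ell}_{\rm G}^{1/\ell}.
\]
Gaussian hypercontractivity states that $\av{|P|^k}_{\rm G}^{1/k}\le k^{d/2}\av{|P|^2}_{\rm G}^{1/2}$ for $k\ge2$ and any polynomial $P$ of degree $d$, in any dimension \cite{Janson}. For polynomials of bounded degree we conclude that
\begin{equation}\label{eq:transfer}
P(\chi)\prec\av{|P|^2}_{\rm G}^{1/2}.
\end{equation}
In particular $y_1\prec\sqrt\eps$ and $y_2\prec\eps$. Equation \eqref{eq:Vlow} and $V\prec\eps$ then imply first $\rho\prec1$ and next $X\prec\sqrt\eps$. Altogether,
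\begin{equation}\label{eq:static}
X,\ \rho-\rho_0\prec\sqrt\eps,\qquad \chi({\bf x})\prec\sqrt\sigma,\qquad w({\bf x})\prec\sqrt\eps\,\phi_0+\sigma,\qquad N-\bar N-X\prec\eps .
\end{equation}
Since $\int\sigma^2\le C\eps\ell$, we also have $\|w\|,\|w\psi\|\prec\sqrt\eps$.

The force is $F_j=e_j\psi_j+(\phi_j,w\psi)+\lambda(N-\bar N)\psi_j$. Choosing $S=\{0\}$ and $b_j=1/e_j$ in Eq.~\eqref{eq:upper} therefore gives $|r|\prec\sqrt\eps$, while $g_2-1\prec\eps$. For $0<\alpha\le1$ and every $\eta>0$, the two bounds combine to
\begin{equation}\label{eq:tau}
\tau=2\alpha\hbar\beta N_0\left[1+O(\eps^{1-\eta}/\alpha^2)\right].
\end{equation}
Thus both are asymptotically sharp at fixed $\alpha$. The thermal cloud does not contribute, even if it holds most of the photons.

\textit{Phase fluctuations.---} We now follow the phase in a single run, for any $0\le\alpha\le1$. This requires a balance equation for the photon number and a Josephson relation. We begin with one static estimate for each.

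From here on $S$ denotes the modes with $e_j\le E=\eps^{-1/2}$, and we split $\chi=\chi_<+\chi_>$ accordingly. Because $\im(\psi^*\cdot F)=0$, the transfer of photons between the two groups is governed by
\[
\mathcal T=\im\sum_{j\in S}\psi_j^*F_j=\im\int d{\bf x}\,w\,\chi_>(\rho\phi_0+\chi_<^*).
\]
By Eqs.~\eqref{eq:sums} and \eqref{eq:transfer}, $\|\chi_<\|\prec\sqrt{\eps E}=\eps^{1/4}$, and the term containing $\chi_<^*$ is at most $\|w\|\,\|\chi_>\chi_<\|\prec\eps^{3/2}E^{1/2}$.

In the other term we insert Eq.~\eqref{eq:V}. In the Gaussian state $\re\chi$ and $\im\chi$ are independent, and $(f,\im\chi_>)$ has variance at most $\eps\|f\|^2/E$. Hence $X(\phi_0^3,\im\chi_>)$ and $(\phi_0^2\re\chi,\im\chi_>)$ are both $O_\prec(\eps E^{-1/2})$, while $\int\phi_0|\chi|^2|\chi_>|\prec\eps^{3/2}$. Therefore
\begin{equation}\label{eq:torque}
\mathcal T\prec\eps^{5/4}.
\end{equation}

For the second estimate, let $\zeta$ be the real solution of $(H+2\Phi^2)\zeta=\Phi$, projected on the retained modes. The operator $H+2\Phi^2$ has a positive lowest eigenvalue, so $\|\zeta\|$ and $(\zeta,H\zeta)$ are bounded. The number $\kappa=2(\zeta,\Phi)$ is the mean-field compressibility $dn_0/d\mu$. It is bounded, and it is at least $2n_0^2/(\Phi,2\Phi^3)$ by the Cauchy-Schwarz inequality.

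With $\xi=e^{-i\theta}\psi-\Phi$ we have $e^{-i\theta}w\psi=2\Phi^2\re\xi+\Phi|\xi|^2+w\xi$. By Eq.~\eqref{eq:static} the last two terms have norm $O_\prec(\eps)$, and $(\Phi,\re\xi)=X/2+O_\prec(\eps)$. For $z=(\zeta,\psi)$ and its force we thus find
\begin{equation}\label{eq:z}
e^{-i\theta}z=\frac\kappa2+O_\prec(\sqrt\eps),\qquad
e^{-i\theta}(\zeta,F)=\frac{1+\lambda\kappa}{2}X+i(H\zeta,\im\chi)+O_\prec(\eps),
\end{equation}
where $(H\zeta,\im\chi)\prec\sqrt{\eps(\zeta,H\zeta)}$.

Both $F_0$ and $(\zeta,F)$ are $O_\prec(\sqrt\eps)$. The largest change of $a$ or $z$ during a unit time interval is therefore $O_\prec(\sqrt\eps)$ as well. Markov's inequality and a union bound over these intervals show that $\rho$ and $e^{-i\theta}z$ stay within $\eps^{1/4}$ of $\rho_0$ and $\kappa/2$ for all $t\le\eps^{-2}$, except with a probability smaller than any power of $\eps$. The dynamical estimates below refer to these times and exclude this exceptional event. Stochastic integrals containing $1/a$ or $1/z$ are stopped when it occurs.

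Let $\vartheta(t)=\theta(t)-\theta(0)$ be the continuously followed phase. The logarithm is holomorphic and has no It\^o correction. Dividing Eq.~\eqref{eq:L} for $j=0$ by $a$ and taking the imaginary part gives
\begin{equation}\label{eq:loga}
\alpha\,d\theta-d\ln\rho=-\im(F_0/a)\,dt+\sqrt{\alpha\eps}\,dB/\rho .
\end{equation}
Here $dB=\sqrt2\,\im(e^{-i\theta}dW_0)$ defines a standard Brownian motion that is independent of the initial state.

The drift in Eq.~\eqref{eq:loga} is not negligible at any instant, but its time integral is. To show this we use the forward-backward decomposition of Lyons and Zheng \cite{LZ}. For real $f$, Eq.~\eqref{eq:gen} gives $(L-L^\dagger)f=4\,\im(F\cdot\partial f)/(1+\alpha^2)$. Subtracting It\^o's formula for the time-reversed process from that for the forward process yields
\begin{equation}\label{eq:LZ}
\int_0^tds\,\im(F\cdot\partial f)=\frac{1+\alpha^2}{4}\left[2f(t)-2f(0)-M+\hat M\right].
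\end{equation}
The forward and backward martingales $M$ and $\hat M$ have quadratic variations at most $4\alpha\eps\int_0^tds\,|\partial f|^2$.

We take $f=f_0(n)+\|\chi_<\|^2-\av{\|\chi_<\|^2}_{\rm G}$. Here $f_0$ is smooth, has a bounded second derivative, and equals $X-n_0\ln(n/n_0)$ for $n\ge n_0/4$. Then $f_0,f\prec\eps$ and $|\partial f|\prec\eps^{1/4}$, and
\[
\im(F\cdot\partial f)=\mathcal T-n_0\,\im(F_0/a).
\]
Equations \eqref{eq:torque} and \eqref{eq:LZ}, with the Burkholder-Davis-Gundy inequality for the martingales, now bound the integrated drift in Eq.~\eqref{eq:loga}. We multiply that equation by $2n_0$ and use $2n_0\ln(\rho/\rho_0)=X-f_0$ and $1/\rho-1/\rho_0\prec\sqrt\eps$. The result is the balance equation
\begin{align}\label{eq:balance}
2\alpha n_0\vartheta(t)-X(t)+X(0)&=2\sqrt{\alpha\eps n_0}\,B(t)+R_1(t),\\
R_1(t)&\prec\eps+\eps^{5/4}t+\eps^{1/4}\sqrt{\alpha\eps t}.\nonumber
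\end{align}

Similarly, $(\alpha-i)\,d\ln z=[-(\zeta,F)\,dt+\sqrt{2\alpha\eps}\,(\zeta,dW)]/z$. The real part of the left-hand side is $\alpha\,d\ln|z|+d\arg z$. With Eq.~\eqref{eq:z} and $J=\kappa/(1+\lambda\kappa)$ we obtain the Josephson relation
\begin{align}\label{eq:joseph}
\vartheta(t)&=-\frac1J\int_0^tds\,X(s)+R_2(t),\\
R_2(t)-R_2(s)&\prec\sqrt\eps+\eps(t-s)+\sqrt{\alpha\eps(t-s)}\qquad(s\le t).\nonumber
\end{align}

Without the remainders, these two equations describe a Brownian rotor driven by the same noise,
\begin{equation}\label{eq:rotor}
J\ddot\Theta+2\alpha n_0\dot\Theta=2\sqrt{\alpha\eps n_0}\,\dot B,\qquad \Theta(0)=0,\qquad J\dot\Theta(0)=-X(0).
\end{equation}
Its velocity relaxes at the rate $\gamma=2\alpha n_0/J$. For a thermal initial velocity, $\Theta(t)$ is a centered Gaussian with variance $2v(t)$, where
\begin{equation}
v(t)=\frac{\eps}{J\gamma^2}\left(\gamma t-1+e^{-\gamma t}\right),
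\end{equation}
and $v=\eps t^2/2J$ at $\alpha=0$. Up to constant factors $v(t)$ equals $\eps tt_*$, with $t_*=\min(t,1/\alpha)$.

The difference $\delta=\vartheta-\Theta$ satisfies $X+J\dot\Theta=2\alpha n_0\delta-R_1$, and hence $\delta(t)=\int_0^tds\,(R_1/J-\gamma\delta)+R_2(t)$. The solution is
\[
\delta(t)=e^{-\gamma t}R_2(t)+\int_0^tds\,e^{-\gamma(t-s)}\Big\{\gamma[R_2(t)-R_2(s)]+\frac{R_1(s)}{J}\Big\}.
\]
The terms with $R_2$ are $O_\prec(\sqrt\eps+\eps t_*)$. The term with $R_1$ is $O_\prec(\eps t_*+\eps^{5/4}tt_*+\eps^{1/4}t_*\sqrt{\alpha\eps t})$. Since $\eps t_*\le C\sqrt{\eps v}$ and $t_*\sqrt{\alpha\eps t}\le C\sqrt v$, we arrive at
\begin{equation}\label{eq:path}
\theta(t)-\theta(0)-\Theta(t)\ \prec\ \eps^{1/4}\,[1+v(t)],
\end{equation}
uniformly in $0\le\alpha\le1$. The rotor thus reproduces the individual trajectory until long after the phase has spread around the circle.

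\textit{Interference pattern.---} To average over runs we need the distribution of $X(0)$. It does not depend on $\alpha$, so we may determine it from the dynamics at $\alpha=\sqrt\eps$ and $t=\ell/\gamma$. There $v\le C\ell$, and Eqs.~\eqref{eq:balance} and \eqref{eq:path} give $X(t)+J\dot\Theta(t)\prec\eps^{3/4}$. Moreover, $-J\dot\Theta(t)$ equals $\eps X(0)$ plus a centered Gaussian of variance $\eps J(1-\eps^2)$.

By stationarity, $X(0)$ can therefore be coupled to a centered Gaussian of variance $\eps J$ with mean absolute error $O(\eps^{3/4-\eta})$. For any $\alpha$, this replacement changes $\Theta(t)$ by $O(\eps^{3/4-\eta}t_*)=O(\eps^{1/4-\eta}\sqrt v)$ in the mean. Hence $\av{e^{ib\Theta(t)}}=e^{-b^2v(t)}$ for $|b|\le1$, up to that error.

For a finite reservoir the frame of Eq.~\eqref{eq:L} itself fluctuates. The phase seen by a laser at the fixed frequency $\mu$ is $\vartheta_{\rm lab}=\vartheta+\lambda\int_0^tds\,(N-\bar N)$. Equations \eqref{eq:static} and \eqref{eq:joseph} give
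\[
\vartheta_{\rm lab}=\nu\vartheta+\lambda\,O_\prec(\sqrt\eps+\eps t+\sqrt{\alpha\eps t}),\qquad \nu=1-\lambda J=\frac1{1+\lambda\kappa}.
\]
Here $2\sqrt{\alpha\eps t}\le\alpha+\eps t$ and $\eps t\le C(\alpha v+\sqrt{\eps v})$. Finally, replacing the amplitude $\rho$ by $\rho_0$, or $n_0$ by $N_0$, causes a relative error $O_\prec(\sqrt\eps)$.

We now restore units. As in Ref.~\cite{source}, the laser is locked to the zero of the photon energy and $A_{\rm I}$ is the product of the two field amplitudes. For all $t\ge0$, $0\le\alpha\le1$ and $\eta>0$, the average interference pattern is
\begin{align}\label{eq:pattern}
\frac{\bar I_{\rm I}(t)}{2A_{\rm I}}&=e^{-\nu^2v(t)}\cos\Big(\frac{\mu t}{\hbar}\Big)+O\Big(\eps^{-\eta}(\eps^{1/4}+\lambda\alpha)[1+v(t)]\Big),\\
v(t)&=\frac{t-t_N(1-e^{-t/t_N})}{2\alpha\hbar\beta N_0},\qquad
t_N=\frac{\nu\hbar}{2\alpha N_0}\frac{dN_0}{d\mu},\qquad
\frac1\nu=1+\frac{k_{\rm B}T}{M_{\rm eff}}\frac{dN_0}{d\mu},\nonumber
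\end{align}
where $dN_0/d\mu$ is the mean-field compressibility.

For $\lambda=0$ and $\alpha\ge\sqrt\eps$ the factor $1+v$ in the error can be omitted. Up to the time $t_1$ at which $v=\ell$, it is absorbed in $\eps^{-\eta}$. At $t_1$, the variance of $\Theta$ conditioned on the initial state is at least $2\ell-\eps/J\gamma^2\ge2\ell-C$. Equation \eqref{eq:path} then gives $\av{|e^{t_1L}a|^2}^{1/2}=O(\eps^{1/4-\eta})$. This norm cannot increase with time, and it bounds $\sqrt{N_0}\,|g^{(1)}|$.

In particular, for a large reservoir and fixed $0<\alpha\le1$ we obtain, uniformly in time,
\begin{equation}\label{eq:final}
\frac{\bar I_{\rm I}(t)}{2A_{\rm I}}=\exp\Big\{-\frac{t}{2\alpha\hbar\beta N_0}\Big\}\cos\Big(\frac{\mu t}{\hbar}\Big)+O(\eps^{1/4-\eta}).
\end{equation}
For $\alpha\ll\sqrt\eps$, Eq.~\eqref{eq:pattern} describes a Gaussian collapse instead.

\textit{Discussion and conclusion.---} Compared with Ref.~\cite{source}, the damping in Eq.~\eqref{eq:final} has moved from the numerator of the decay rate to its denominator. Equation \eqref{eq:rotor} explains why. The dye exerts a friction $2\alpha\hbar N_0$ on the phase, and the diffusion constant follows from the Einstein relation. In laser language the Henry factor is $1/\alpha$, as a linearized single-mode treatment would also suggest. Freezing the photon number removes this dominant contribution, however small the relative number fluctuations are.

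The difference can be quantified without taking any limit. Consider a large reservoir and the example of Ref.~\cite{source}, with $N_0=4\cdot10^4$, a condensate fraction of $35\,\%$, $\alpha=0.1$ and $\hbar\beta=2.5\cdot10^{-14}\,$s. If the standard deviations of $n$ and $N$ are at most $0.1N_0$, then Eqs.~\eqref{eq:lower} and \eqref{eq:upper}, with $S$ containing all modes, give $0.19\,{\rm ns}\le\tau\le0.68\,{\rm ns}$ for every trap and interaction. The frozen-number result is $20\,$ns.

Our results concern the classical field equation \eqref{eq:L}, so they do not cover quantum revivals, mirror losses or delayed thermo-optic interactions. The bounds \eqref{eq:lower} and \eqref{eq:upper} are fully explicit, but we have not evaluated the constants in the asymptotic errors or their dependence on $\mu$. For a finite reservoir, $\tau$ refers to the frame of the dye, and Eq.~\eqref{eq:pattern} is informative when $\alpha$ vanishes as some power of $\eps$. It does not describe a practically ideal gas whose number fluctuations are limited by the reservoir alone, which is the Schawlow-Townes regime discussed in Ref.~\cite{VW}.

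In conclusion, equal-time fluctuations bound the coherence time of a damped Bose field in equilibrium from both sides. In the weakly interacting trapped gas these bounds meet, and the phase moves as a Brownian rotor whose friction is set by the condensed photons alone. Since the bounds use only Eq.~\eqref{eq:L} and phase symmetry, they also apply to other condensates that are described by a stochastic Gross-Pitaevskii equation of this form.

\begin{thebibliography}{99}
\bibitem{ST} A. L. Schawlow and C. H. Townes, Phys. Rev. \textbf{112}, 1940 (1958).
\bibitem{Henry} C. H. Henry, IEEE J. Quantum Electron. \textbf{18}, 259 (1982).
\bibitem{Klaers} J. Klaers, J. Schmitt, F. Vewinger, and M. Weitz, Nature \textbf{468}, 545 (2010).
\bibitem{source} A.-W. de Leeuw, E. C. I. van der Wurff, R. A. Duine, and H. T. C. Stoof, Phys. Rev. A \textbf{90}, 043627 (2014).
\bibitem{Schmitt} J. Schmitt \textit{et al.}, Phys. Rev. Lett. \textbf{116}, 033604 (2016).
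\bibitem{Kubo} R. Kubo, J. Phys. Soc. Jpn. \textbf{9}, 935 (1954).
\bibitem{Graham} R. Graham, arXiv:cond-mat/9808336; arXiv:cond-mat/0005107.
\bibitem{Jaksch} D. Jaksch, C. W. Gardiner, K. M. Gheri, and P. Zoller, arXiv:cond-mat/9712206.
\bibitem{Thomsen} L. K. Thomsen and H. M. Wiseman, arXiv:quant-ph/0202027.
\bibitem{Whittaker} D. M. Whittaker and P. R. Eastham, Europhys. Lett. \textbf{87}, 27002 (2009).
\bibitem{VW} W. Verstraelen and M. Wouters, arXiv:1902.09306.
\bibitem{Weitz} M. Weitz \textit{et al.}, arXiv:2609.05287.
\bibitem{AC} I. Amelio and I. Carusotto, arXiv:2110.04611.
\bibitem{Sinatra} A. Sinatra and Y. Castin, arXiv:0808.1501; Y. Castin and A. Sinatra, arXiv:1803.03168.
\bibitem{KPZ} I. Amelio, A. Chiocchetta, and I. Carusotto, arXiv:2303.03275.
\bibitem{Tang} Y. Tang, H. S. Dhar, R. F. Oulton, R. A. Nyman, and F. Mintert, arXiv:2310.16598.
\bibitem{Keldysh} A.-W. de Leeuw, H. T. C. Stoof, and R. A. Duine, Phys. Rev. A \textbf{88}, 033829 (2013).
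\bibitem{Duine} R. A. Duine and H. T. C. Stoof, arXiv:cond-mat/0107432.
\bibitem{BKRS} V. I. Bogachev, N. V. Krylov, M. R\"ockner, and S. V. Shaposhnikov, \textit{Fokker-Planck-Kolmogorov Equations} (AMS, 2015), Chap. 5.
\bibitem{KLO} T. Komorowski, C. Landim, and S. Olla, \textit{Fluctuations in Markov Processes} (Springer, 2012).
\bibitem{Stat} J. Klaers, J. Schmitt, T. Damm, F. Vewinger, and M. Weitz, Phys. Rev. Lett. \textbf{108}, 160403 (2012).
\bibitem{Janson} E. Nelson, J. Funct. Anal. \textbf{12}, 211 (1973); S. Janson, \textit{Gaussian Hilbert Spaces} (Cambridge University Press, 1997), Chap. 5.
\bibitem{LZ} T. J. Lyons and W. Zheng, Ast\'erisque \textbf{157--158}, 249 (1988).
\end{thebibliography}

\end{document}
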